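\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{thm-restate}
\usepackage{hyperref}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Eq}{\mathbf{Eqn}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\oit}{\mathbf{1}\textbf{-in-}\mathbf{3}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
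\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Promise hypergraph homomorphism captures all PCSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Templates with a single symmetric relation, i.e.\ pairs of uniform hypergraphs, are a main testing ground for the classification of \emph{promise constraint satisfaction problems} (PCSPs).

First, we show that these templates are as hard to classify as arbitrary ones. For every $r\geq3$, every finite PCSP is polynomial-time equivalent to $\PCSP(\G,\HH)$ for some symmetric $r$-ary relations $\G$ and $\HH$, where $\G$ is connected and functional. For $r=3$, $\G$ is a linear hypergraph. Hence a dichotomy for $3$-uniform hypergraphs is equivalent to a dichotomy for all PCSPs.

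Second, we show that this richness comes entirely from the promise. We extend the Hell--Ne\v{s}et\v{r}il theorem to all arities: the CSP of a symmetric relation is NP-complete unless the relation is homomorphically equivalent to a disjoint union of equations $x_1+\cdots+x_r=g$ over finite Abelian groups. This classifies the finitely tractable $\PCSP(\A,\B)$ for every connected symmetric relation $\A$ and every $\B$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix two finite relational structures with a homomorphism $\A\to\B$. The \emph{promise constraint satisfaction problem} $\PCSP(\A,\B)$ asks us to tell the inputs $\X$ with $\X\to\A$ from those with $\X\not\to\B$~\cite{AGH17,BG21,BBKO21}. The case $\A=\B$ is the constraint satisfaction problem $\CSP(\A)$. Every CSP is in P or NP-complete~\cite{Bulatov17,Zhuk20}. Whether PCSPs have such a dichotomy is the central question of the area.

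In many of the best known examples the template has one relation, and this relation is \emph{symmetric}. Approximate graph colouring, recently shown to be NP-hard~\cite{FMW26,OpenAI26}, is of this kind. So are approximate, rainbow and linearly ordered colourings of hypergraphs. So is the tractable problem $\PCSP(\oit,\NAE)$ from~\cite{BG21}, in which $\oit$ consists of the Boolean triples with exactly one $1$, and $\NAE$ of the nonconstant Boolean triples. We call a structure with one symmetric relation of arity $r$ an \emph{$r$-graph}. As usual in this area, a tuple may repeat an entry.

Symmetry has repeatedly made classification possible. Hell and Ne\v{s}et\v{r}il classified the CSPs of graphs~\cite{HN90}, and Brakensiek and Guruswami conjectured that their result extends to PCSPs~\cite{BG21}. In contrast, \emph{directed} graphs encode all CSPs~\cite{FV98} and all PCSPs~\cite[Appendix~F]{BG21}. Symmetric Boolean PCSPs have a dichotomy~\cite{BG21,FKOS19}. Beyond the Boolean domain, there are dichotomies for $\PCSP(\oit,\B)$ with $|B|=3$~\cite{BBB21,KV25} and for rainbow-free variants of $\PCSP(\oit,\NAE)$~\cite{CKKNZ23}.

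Nakajima and \v{Z}ivn\'y~\cite{NZ24} began a study of symmetric templates over arbitrary domains. They obtained a dichotomy for $r$-graphs with $r\leq4$ when $\B$ is \emph{functional}, meaning that any $r-1$ entries of a tuple determine the remaining one. They also proved that, for $r$-graphs, adding the basic linear programming relaxation (BLP) to the affine integer programming relaxation (AIP) gives no extra power. This led them to suggest that AIP might solve every tractable $\PCSP(\A,\B)$ in which $\A$ is a connected $r$-graph~\cite[Section~4]{NZ24}. Recently, Nakajima, Verwimp, and \v{Z}ivn\'y~\cite{NVZ26} found tractable templates of this form that need the singleton version of AIP. Their algorithm still consists of solving linear equations. Thus it remained plausible that hypergraph PCSPs form a tame class, with a classification well short of the general one.

\paragraph{Contributions.}
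Our main result is that there is no such shortcut.

\begin{restatable}{theorem}{thmuniversal}\label{thm:universal}
Let $r\geq3$. For every finite template $(\A,\B)$ there are finite $r$-graphs $\G\to\HH$ such that
\begin{enumerate}
\item[(i)] $\PCSP(\A,\B)$ and $\PCSP(\G,\HH)$ are polynomial-time equivalent, both as decision problems and as search problems;
\item[(ii)] $\G$ is connected and functional, and no tuple of $\G$ repeats an entry;
\item[(iii)] there is a minion homomorphism $\Pol(\G,\HH)\to\Pol(\A,\B)$.
\end{enumerate}
\end{restatable}

For $r=3$, item~(ii) says that $\G$ is an ordinary connected linear hypergraph. Thus a functional \emph{weak} side gives a dichotomy~\cite{NZ24}, whereas a functional \emph{strong} side gives every PCSP. The theorem has two corollaries. The first concerns classification.

\begin{corollary}\label{cor:dichotomy}
Every finite PCSP is in P or NP-hard if and only if this holds for every $\PCSP(\G,\HH)$ where $\G$ is a connected linear $3$-uniform hypergraph and $\HH$ is a $3$-graph.
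\end{corollary}

The second shows that the suggestion from~\cite{NZ24} is not repaired by moving to CLAP~\cite{CZ23} or to singleton algorithms~\cite{Zhuk25}.

\begin{corollary}\label{cor:algorithms}
Among the tractable templates of $3$-graphs with a connected strong side, there is one that CLAP does not solve, one that singleton BLP+AIP does not solve, and one whose PCSP is P-complete.
\end{corollary}

Our second result explains why hypergraphs looked tame: without a promise, they are. For a finite Abelian group $\Gamma$, possibly trivial, and $g\in\Gamma$, let
\[
\Eq_r(\Gamma,g)=\bigl(\Gamma;\ \{(x_1,\ldots,x_r)\mid x_1+\cdots+x_r=g\}\bigr).
\]
We call these $r$-graphs \emph{affine}.

\begin{restatable}{theorem}{thmcsp}\label{thm:csp}
Let $r\geq3$ and let $\A$ be an $r$-graph with at least one tuple. If $\A$ is homomorphically equivalent to a disjoint union of affine $r$-graphs then $\CSP(\A)$ is in P. Otherwise $\CSP(\A)$ is NP-complete.
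\end{restatable}

The same statement for $r=2$ is the Hell--Ne\v{s}et\v{r}il theorem, since a loop and an edge are affine. For $r\geq3$, the existence of a dichotomy follows from~\cite{Bulatov17,Zhuk20}. What is new is the explicit list of tractable cases. The closest earlier results are the classification of functional $r$-graphs with $r\leq4$ in~\cite{NZ24}, and the study of constant tuples in symmetric relations in~\cite{MM08,Zhuk21}.

A template $(\A,\B)$ is \emph{finitely tractable} if $\A\to\E\to\B$ for a finite $\E$ with $\CSP(\E)$ in P~\cite{AB21}. For such templates the suggestion from~\cite{NZ24} is correct, with no assumption on $\B$.

\begin{corollary}\label{cor:finite}
Assume that $\mathrm{P}\neq\mathrm{NP}$. Let $(\A,\B)$ be a template where $\A$ is a connected $r$-graph, $r\geq3$. Then $(\A,\B)$ is finitely tractable if and only if $\A\to\Eq_r(\Gamma,g)\to\B$ for some finite $\Gamma$ and some $g\in\Gamma$. In that case AIP solves $\PCSP(\A,\B)$.
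\end{corollary}

\paragraph{Techniques.}
To encode an arbitrary template we must tell different kinds of variables apart, although a symmetric constraint treats all its positions alike. We give each kind its own prime. Reading the tuples of an instance as equations $x_1+\cdots+x_r=0$, we ask modulo which primes a variable can be nonzero. If there is exactly one such prime then the kind of the variable is known. All other variables are coloured by linear algebra alone, using the peeling algorithm of~\cite{NVZ26}, which rests on the Abelian embeddings of~\cite{BKM22}.

The difficulty is that a homomorphism to $\HH$ need not come from any solution of the equations. It could therefore claim that a variable is nonzero modulo a wrong prime, and so escape the encoded constraints. We exclude this by a rigidity theorem, proved in Section~\ref{sec:rigidity} using Pollard's sumset inequality~\cite{Pollard74} and the self-correction argument of Blum, Luby, and Rubinfeld~\cite{BLR93}. Sumset inequalities were used in~\cite{NVZ26} for a different rigidity result, on $3$-colourings of $\mathbb{Z}_p$. The proof of Theorem~\ref{thm:csp} is independent of all this. It uses absorption~\cite{BK12} and a theorem from Zhuk's proof of the CSP dichotomy~\cite{Zhuk20}.

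\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\ldots,n\}$ and $\F_p$ for the field of prime order $p$. All structures are finite, have nonempty domains, and have finitely many relations. The arity $r\geq3$ is fixed throughout.

\paragraph{PCSPs and reductions.}
A \emph{template} is a pair of structures with $\A\to\B$. We call $\A$ its \emph{strong side} and $\B$ its \emph{weak side}. The decision problem was defined above. In the search problem we are given $\X$ with $\X\to\A$ and must find a homomorphism $\X\to\B$.

A \emph{reduction} from $\PCSP(\A,\B)$ to $\PCSP(\A',\B')$ is a polynomial-time algorithm that, given $\X$, either rejects or outputs an instance $\X'$. If $\X\to\A$ then it must output some $\X'$ with $\X'\to\A'$. Moreover, every homomorphism $\X'\to\B'$ must yield, in polynomial time, a homomorphism $\X\to\B$. Such an algorithm reduces decision to decision and search to search.

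\paragraph{Hypergraphs.}
Two elements of an $r$-graph, possibly equal, are \emph{adjacent} if they are the first two entries of a tuple. An $r$-graph is \emph{connected} if it has a tuple and its adjacency graph is connected. The first three entries of a tuple form a closed walk of length three. Hence any two elements of a connected $r$-graph are joined by walks of all sufficiently large lengths. In particular, products of connected $r$-graphs are connected. When we specify a tuple of an $r$-graph, its permutations are implicitly included.

\paragraph{Polymorphisms.}
A \emph{polymorphism} of $(\A,\B)$ is a homomorphism $f\colon\A^n\to\B$, and $\Pol(\A,\B)$ is the set of all of them. Polymorphisms of $\A$ are those of $(\A,\A)$. The \emph{minor} of $f$ given by $\pi\colon[n]\to[m]$ is $(x_1,\ldots,x_m)\mapsto f(x_{\pi(1)},\ldots,x_{\pi(n)})$. A \emph{minion homomorphism} is a map that preserves arities and commutes with taking minors~\cite{BBKO21}. A structure is a \emph{core} if all its endomorphisms are bijective. Every structure is homomorphically equivalent to a core, which is a retract of it.

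\section{Leading coefficients and rigidity}\label{sec:rigidity}

In this section we define two $r$-graphs for each prime $p>r$. The first will be part of the strong side in Theorem~\ref{thm:universal}, and the second will be part of the weak side.

\begin{definition}
The $r$-graph $\K_p$ has domain $\F_p\setminus\{0\}$. Its tuples are those with $r$ distinct entries and sum zero.

The $r$-graph $\LL_p$ has domain $\F_p$. Its tuples are $(0,\ldots,0)$ and all $(a_1,\ldots,a_r)$ for which there is a nonempty $I\subseteq[r]$ such that $a_i\neq0$ for every $i\in I$ and $\sum_{i\in I}a_i=0$.
\end{definition}

The following properties are immediate from the definition and from $p>r$.
\begin{enumerate}
\item[(L1)] Every tuple with sum zero is a tuple of $\LL_p$.
\item[(L2)] If $(a,0,\ldots,0)$ is a tuple of $\LL_p$ then $a=0$.
\item[(L3)] If $a\neq0$ and $(a,\ldots,a,b)$ is a tuple of $\LL_p$ then $b=-ja$ for some $j\in[r-1]$.
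\end{enumerate}
The goal of this section is the following theorem.

\begin{theorem}\label{thm:rigid}
There is $N=N(r)$ such that, for any distinct primes $p,q\geq N$, the $r$-graph $\K_p$ is connected and the only homomorphism $\K_p\to\LL_q$ is the zero map.
\end{theorem}

\subsection{Leading coefficients}

We first explain where $\LL_p$ comes from. Let $\X$ be a structure with one $r$-ary relation. A \emph{solution modulo $p$} of $\X$ is a map $s\colon X\to\F_p$ with $s(v_1)+\cdots+s(v_r)=0$ for every tuple $(v_1,\ldots,v_r)$ of $\X$. The next lemma is essentially the peeling algorithm of~\cite{NVZ26}, where the nonzero part of the ternary $\LL_p$ is called the subequation relation. Colouring by a first nonzero digit goes back to Rado~\cite{Rado33}.

\begin{lemma}\label{lem:leading}
Given $\X$, we can find in polynomial time a homomorphism $\lambda\colon\X\to\LL_p$ such that $\lambda(v)\neq0$ if and only if some solution modulo $p$ is nonzero at $v$.
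\end{lemma}
\begin{proof}
Compute a basis $s_1,\ldots,s_d$ of the space of solutions. Let $\lambda(v)$ be the first nonzero term of $s_1(v),\ldots,s_d(v)$, or $0$ if there is none. Consider a tuple $(v_1,\ldots,v_r)$ on which $\lambda$ is not identically zero. Take the least $j$ for which $I=\{i\mid s_j(v_i)\neq0\}$ is nonempty. Then $\lambda(v_i)=s_j(v_i)\neq0$ for $i\in I$, and these values sum to zero.
\end{proof}

\subsection{Colour classes are small}

We fix the constants
\[
k=2^{r+5}r,\qquad \theta=\frac{1}{k\,r^{k+2}},\qquad T=\lceil 4r/\theta\rceil,
\]
and an integer $N$ with $N>2^k$ and $N\geq2T/\theta$. Note that $N\geq16r^3$. For the rest of this section, $p,q\geq N$ are distinct primes and $\lambda\colon\K_p\to\LL_q$ is a homomorphism. The \emph{density} of $S\subseteq\F_p$ is $|S|/p$.

For $S,D\subseteq\F_p$, let $n_t$ be the number of elements with at least $t$ representations as $s+d$ with $(s,d)\in S\times D$. Pollard's theorem~\cite{Pollard74} states that, if $|S|,|D|\geq T$, then
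\[
n_1+\cdots+n_T\geq T\min(p,\ |S|+|D|-T).
\]
Write $S\oplus D$ for the set of elements with at least $2r$ such representations.

\begin{lemma}\label{lem:pollard}
If $S$ and $D$ have densities $\sigma,\alpha\geq\theta$ then $S\oplus D$ has density at least $\min(1,\sigma+\alpha)-\theta$.
\end{lemma}
\begin{proof}
Both sets have at least $\theta p\geq T$ elements, and $n_1+\cdots+n_T\leq2rp+Tn_{2r}$. Hence $n_{2r}\geq\min(p,|S|+|D|)-T-2rp/T$. Each of $T$ and $2rp/T$ is at most $\theta p/2$.
\end{proof}

For nonzero $a\in\F_q$, let $D_a=\lambda^{-1}(a)$ and let $\alpha_a$ be its density.

\begin{lemma}\label{lem:small}
For every nonzero $a\in\F_q$ we have $\alpha_a\leq2/k$.
\end{lemma}
\begin{proof}
Let $h=r-1\geq2$. We first show that, for every $a\neq0$,
\begin{equation}\label{eq:growth}
\sum_{j=1}^{h}\alpha_{-ja}\geq h\alpha_a-r^2\theta.
\end{equation}
This is trivial if $\alpha_a\leq r\theta$, so suppose that $\alpha_a>r\theta$. Let $S_1=D_a$ and $S_{i+1}=S_i\oplus D_a$. By Lemma~\ref{lem:pollard} and induction, for $i\leq h$ the density of $S_i$ is at least $\min(1,i\alpha_a)-(i-1)\theta$, which exceeds $\theta$.

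Suppose that $y\neq0$ and $-y\in S_h$. We can write $-y=x_1+\cdots+x_h$ with $x_1,\ldots,x_h\in D_a$ distinct from each other and from $y$. Indeed, choose $x_h,\ldots,x_3$ in turn, so that the remainder lies in $S_{h-1},\ldots,S_2$. Each time there are at least $2r$ options and fewer than $r$ forbidden values. The final remainder has at least $2r$ representations $x_1+x_2$, of which at most $2(r-2)+1$ are forbidden. So $(x_1,\ldots,x_h,y)$ is a tuple of $\K_p$, and (L3) gives $\lambda(y)=-ja$ for some $j\in[h]$. As $1/p\leq\theta$, it follows that
\[
\sum_{j=1}^h\alpha_{-ja}\geq\min(1,h\alpha_a)-h\theta.
\]
The elements $a,-a,\ldots,-ha$ are distinct, so the left-hand side is at most $1-\alpha_a<1-h\theta$. Thus the minimum equals $h\alpha_a$, and~\eqref{eq:growth} follows.

Now let $\alpha=\max_{a\neq0}\alpha_a$ and $d_a=\alpha-\alpha_a\geq0$. By~\eqref{eq:growth} we have $\sum_{j=1}^h d_{-ja}\leq hd_a+r^2\theta$, and in particular $d_{-2a}\leq hd_a+r^2\theta$. Start from an element $a$ with $d_a=0$. For $0\leq i<k$ we obtain $d_{(-2)^ia}\leq r^{i+2}\theta\leq1/k$. These $k$ elements $(-2)^ia$ are distinct because $q>2^k$. Hence $k(\alpha-1/k)\leq1$.
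\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

By Lemma~\ref{lem:small}, a random tuple is unlikely to have a proper subset of nonzero colours with sum zero. So $\lambda$ is nearly additive, and we can correct it to a homomorphism of groups as in~\cite{BLR93}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Extend $\lambda$ by $\lambda(0)=0$, and let $\eta=1/(8r)$. Choose $(x_1,\ldots,x_r)\in\F_p^r$ uniformly among the tuples with sum zero. Any $r-1$ of its entries are independent and uniform. Hence it is a tuple of $\K_p$ except with probability at most $r^2/p$.

If it is a tuple of $\K_p$ and $\sum_i\lambda(x_i)\neq0$, then there is a nonempty \emph{proper} subset $I$ of $[r]$ on which the values $\lambda(x_i)$ are nonzero and sum to zero. For a given $I$ this has probability at most $2/k$: condition on all but one of the entries in $I$ and apply Lemma~\ref{lem:small}. Therefore
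\begin{equation}\label{eq:additive}
\Pr\Bigl[\,\sum_i\lambda(x_i)\neq0\Bigr]\leq\frac{r^2}{p}+\frac{2^{r+1}}{k}\leq\eta.
\end{equation}

Fix $t\in\F_p$. Choose $x,y$ independently and uniformly, and then choose $z\in\F_p^{r-2}$ uniformly with sum $-x-y-t$. Both $(x+t,y,z)$ and $(x,y+t,z)$ are uniform tuples with sum zero. By~\eqref{eq:additive}, with probability at least $1-2\eta$ we have $\lambda(x+t)-\lambda(x)=\lambda(y+t)-\lambda(y)$. Fixing a suitable $y$, we obtain $\varphi(t)\in\F_q$ with
\[
\Pr_x[\lambda(x+t)-\lambda(x)=\varphi(t)]\geq1-2\eta.
\]
Since $6\eta<1$, for any $t,t'$ there is an $x$ such that this equality holds for $(x,t)$, for $(x+t,t')$, and for $(x,t+t')$. So $\varphi(t+t')=\varphi(t)+\varphi(t')$. As $p\neq q$, we conclude that $\varphi=0$.

Averaging over $t$, two independent uniform elements have the same colour with probability at least $1-2\eta$. So some colour has density at least $1-2\eta$. By Lemma~\ref{lem:small}, this colour is $0$.

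Finally, fix $x_1\neq0$ and choose $x_2,\ldots,x_r$ uniformly with sum $-x_1$. Each of them is uniform, and each of the events $x_i=0$ (for $i\geq2$) and $x_i=x_j$ (for $i\neq j$) has probability $1/p$. With probability at least $1-r^2/p-2r\eta>0$ we obtain a tuple of $\K_p$ with $\lambda(x_2)=\cdots=\lambda(x_r)=0$. By (L2), $\lambda(x_1)=0$. The same experiment shows that $x_1$ is adjacent to more than half of the elements of $\F_p$, so $\K_p$ is connected.
\end{proof}

\section{Universality}\label{sec:universal}

We now turn to the main result.

\thmuniversal*

We first deduce its corollaries. Corollary~\ref{cor:dichotomy} is immediate from (i) and (ii) with $r=3$.

\begin{proof}[Proof of Corollary~\ref{cor:algorithms}]
For each of CLAP and singleton BLP+AIP there is a fixed minion $\mathcal{M}$ such that the algorithm solves a template if and only if $\mathcal{M}$ has a minion homomorphism to its polymorphisms~\cite{CZ23,Zhuk25}. Each of the two algorithms fails on some tractable $\CSP(\A)$; see~\cite{LP24} and~\cite{Zhuk25}, respectively. Apply Theorem~\ref{thm:universal} to $(\A,\A)$. The resulting template is tractable by (i), and by (iii) the algorithm fails on it too.

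For the last claim, start from Horn-3-SAT. The reduction to $\PCSP(\G,\HH)$ given below only makes local replacements, so it runs in logarithmic space.
\end{proof}

\subsection{Sorted graphs}

We begin with a standard normal form, in the spirit of~\cite{FV98}. Let $\Sigma$ be a finite set of \emph{sorts}. A \emph{$\Sigma$-graph} is a simple graph in which every vertex has a sort from $\Sigma$, and adjacent vertices have different sorts. Homomorphisms preserve sorts and edges. For $\Sigma$-graphs $\PP\to\Q$, the instances of $\PCSP(\PP,\Q)$ are $\Sigma$-graphs.

Fix the signature of $(\A,\B)$. Let $\Sigma$ consist of two sorts $0$ and $*$, a sort $R$ for each relation symbol $R$, and a sort $(R,i)$ for each position $i$ of $R$. For a structure $\CC$, define the $\Sigma$-graph $\CC^\sharp$ as follows.
\begin{itemize}
\item The vertices of sort $0$ are the elements of $\CC$.
\item Each $t\in R^\CC$ gives a vertex $(R,t)$ of sort $R$ and, for each $i$, a vertex $(R,i,t)$ of sort $(R,i)$. The latter is adjacent to $(R,t)$ and to $t_i$.
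\item There is one vertex of sort $*$, adjacent to all other vertices.
\end{itemize}
Let $\PP=\A^\sharp$ and $\Q=\B^\sharp$. Note that $\PP$ is connected and $\PP\to\Q$.

\begin{lemma}\label{lem:sorted}
The problems $\PCSP(\A,\B)$ and $\PCSP(\PP,\Q)$ reduce to each other.
\end{lemma}
\begin{proof}
For any $\CC$, the homomorphisms $\X\to\CC$ are exactly the restrictions to sort $0$ of the homomorphisms $\X^\sharp\to\CC^\sharp$. So $\X\mapsto\X^\sharp$ is a reduction.

Conversely, let $\Y$ be a $\Sigma$-graph. Delete its vertices of sort $*$, which impose no constraint. Reject if some remaining edge has a pair of sorts other than $\{R,(R,i)\}$ or $\{(R,i),0\}$. Otherwise, build a structure $\X$ as follows. Take a variable for each vertex of sort $0$. For each vertex of sort $R$ or $(R,i)$, take a tuple of new variables and put it in $R^\X$. For an edge with sorts $R$ and $(R,i)$, identify the two tuples entrywise. For an edge with sorts $(R,i)$ and $0$, identify the $i$-th entry of the tuple with the variable. For any $\CC$, the homomorphisms $\X\to\CC$ then correspond to the homomorphisms $\Y\to\CC^\sharp$.
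\end{proof}

\subsection{The template}

Choose distinct primes $p_\sigma\geq N$ for $\sigma\in\Sigma$. Let $\Gamma=\prod_{\sigma\in\Sigma}\F_{p_\sigma}$. For $u\in\Gamma$ write $\supp(u)=\{\sigma\mid u(\sigma)\neq0\}$. Let $e_\sigma\in\Gamma$ have $1$ in coordinate $\sigma$ and $0$ elsewhere.

\begin{definition}
For a $\Sigma$-graph $\Y$, the $r$-graph $\widehat{\Y}$ consists of the following.
\begin{itemize}
\item For each vertex $y$, of sort $\sigma$, a copy of $\K_{p_\sigma}$ with elements $(y,x)$. We call it the \emph{block} of $y$.
\item For each edge $e=\{y,y'\}$, new elements $e^1,\ldots,e^{r-2}$ and the \emph{edge tuple}
\[
((y,1),(y',1),e^1,\ldots,e^{r-2}).
\]
\end{itemize}
The strong side of our template is $\G=\widehat{\PP}$.
\end{definition}

\begin{definition}
The elements of the weak side $\HH$ are the pairs $(u,b)$ with $u\in\Gamma\setminus\{0\}$, where
\begin{itemize}
\item $b$ is a vertex of $\Q$ of sort $\sigma$, if $\supp(u)=\{\sigma\}$;
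\item $b=\bot$, if $|\supp(u)|\geq2$.
\end{itemize}
We call $b$ the \emph{tag}. The tuples of $\HH$ are those $((u_1,b_1),\ldots,(u_r,b_r))$ for which
\begin{enumerate}
\item[(H1)] $(u_1(\sigma),\ldots,u_r(\sigma))$ is a tuple of $\LL_{p_\sigma}$, for every $\sigma\in\Sigma$;
\item[(H2)] whenever $b_i$ and $b_j$ are vertices of $\Q$ of different sorts, they are adjacent in $\Q$.
\end{enumerate}
\end{definition}

Define $\gamma\colon G\to\Gamma\setminus\{0\}$ as follows. If $y$ has sort $\sigma$, let $\gamma(y,x)=xe_\sigma$. If the ends of an edge $e$ have sorts $\sigma$ and $\tau$, let $\gamma(e^i)=-(e_\sigma+e_\tau)/(r-2)$. Then $\gamma$ sums to zero on every tuple of $\G$. Moreover, $\supp(\gamma(z))=\{\sigma\}$ if and only if $z$ lies in the block of a vertex of sort $\sigma$.

\begin{lemma}\label{lem:template}
We have $\G\to\HH$. Furthermore, $\G$ is connected and functional, and no tuple of $\G$ repeats an entry.
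\end{lemma}
\begin{proof}
Take a homomorphism $f\colon\PP\to\Q$. Send $(y,x)$ to $(\gamma(y,x),f(y))$ and $e^i$ to $(\gamma(e^i),\bot)$. Condition (H1) holds by (L1). Two tags of different sorts arise only from an edge tuple, and then they are adjacent. So (H2) holds too.

The $r$-graph $\G$ is connected because $\PP$ and all blocks are. Its tuples have distinct entries by construction. Now consider $r-1\geq2$ entries of a tuple. An edge tuple has at most one entry in each block. So, if our entries lie in one block, any tuple containing them belongs to this block and is determined by its sum. Otherwise, any tuple containing them is an edge tuple. Our entries then include some $e^i$ or both of $(y,1)$ and $(y',1)$, and so they determine the edge.
\end{proof}

Rigidity enters only through the next lemma.

\begin{lemma}\label{lem:force}
Every homomorphism $\K_{p_\sigma}\to\HH$ takes only values whose tag is a vertex of $\Q$ of sort $\sigma$.
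\end{lemma}
\begin{proof}
Write the homomorphism as $x\mapsto(u_x,b_x)$. For $\tau\neq\sigma$, the map $x\mapsto u_x(\tau)$ is a homomorphism $\K_{p_\sigma}\to\LL_{p_\tau}$ by (H1). It is zero by Theorem~\ref{thm:rigid}. Since $u_x\neq0$, we get $\supp(u_x)=\{\sigma\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

\begin{lemma}\label{lem:forward}
The map $\Y\mapsto\widehat{\Y}$ is a reduction from $\PCSP(\PP,\Q)$ to $\PCSP(\G,\HH)$.
\end{lemma}
\begin{proof}
A homomorphism $f\colon\Y\to\PP$ induces a homomorphism $\widehat{\Y}\to\widehat{\PP}$, given by $(y,x)\mapsto(f(y),x)$ and $e^i\mapsto f(e)^i$.

Conversely, take a homomorphism $\widehat{\Y}\to\HH$, and send each vertex $y$ to the tag of the image of $(y,1)$. This map preserves sorts by Lemma~\ref{lem:force}. It preserves edges by (H2), applied to the edge tuples.
\end{proof}

\begin{lemma}\label{lem:backward}
There is a reduction from $\PCSP(\G,\HH)$ to $\PCSP(\PP,\Q)$.
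\end{lemma}
\begin{proof}
Given $\X$, use Lemma~\ref{lem:leading} to compute $\lambda_\sigma\colon\X\to\LL_{p_\sigma}$ for each $\sigma$. Let $\lambda(v)=(\lambda_\sigma(v))_{\sigma\in\Sigma}\in\Gamma$. Reject if $\lambda(v)=0$ for some $v$. Otherwise, output the following $\Sigma$-graph $\Y$. Its vertices of sort $\sigma$ are those $v\in X$ with $\supp(\lambda(v))=\{\sigma\}$. Two vertices of different sorts are adjacent if they occur together in a tuple of $\X$.

Suppose that $f\colon\X\to\G$ is a homomorphism. Coordinate $\sigma$ of $\gamma\circ f$ is a solution modulo $p_\sigma$ of $\X$. Hence, for every $v\in X$,
\[
\emptyset\neq\supp(\gamma(f(v)))\subseteq\supp(\lambda(v)).
\]
In particular, we do not reject. If $v$ is a vertex of $\Y$ of sort $\sigma$ then $\supp(\gamma(f(v)))=\{\sigma\}$, so $f(v)$ lies in the block of a vertex $f'(v)$ of $\PP$ of sort $\sigma$. If $v$ and $v'$ are adjacent in $\Y$, then $f(v)$ and $f(v')$ lie in different blocks and in a common tuple. This must be an edge tuple, so $f'(v)$ and $f'(v')$ are adjacent. Thus $\Y\to\PP$.

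Conversely, let $b\colon\Y\to\Q$ be a homomorphism, and set $b(v)=\bot$ for the elements of $\X$ outside $\Y$. Then $v\mapsto(\lambda(v),b(v))$ maps $X$ into $H$. It satisfies (H1) because each $\lambda_\sigma$ is a homomorphism. It satisfies (H2) by the definition of the edges of $\Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Item (i) follows from Lemmas~\ref{lem:sorted}, \ref{lem:forward} and~\ref{lem:backward}. Item (ii) is Lemma~\ref{lem:template}.

For (iii), let $F\colon\G^n\to\HH$ be a polymorphism. For vertices $y_1,\ldots,y_n$ of $\PP$ of a common sort $\sigma$, let $F'(y_1,\ldots,y_n)$ be the tag of $F((y_1,1),\ldots,(y_n,1))$. It is a vertex of $\Q$ of sort $\sigma$, by Lemma~\ref{lem:force} applied to $x\mapsto F((y_1,x),\ldots,(y_n,x))$. Suppose that $y_1',\ldots,y_n'$ also have a common sort, and that each $y_j$ is adjacent to $y_j'$. Applying $F$ to the $n$ edge tuples, we see from (H2) that $F'(y_1,\ldots,y_n)$ is adjacent to $F'(y_1',\ldots,y_n')$. So $F'$ is a homomorphism $(\A^n)^\sharp\to\B^\sharp$, and its restriction $\xi(F)$ to sort $0$ is a polymorphism of $(\A,\B)$. By its definition, $\xi$ commutes with taking minors.
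\end{proof}

\begin{remark}
Unlike $\G$, the weak side has to contain tuples with repeated entries. Indeed, suppose that $\G\to\HH$ are $r$-graphs, $\G$ has a tuple, and no tuple of $\HH$ repeats an entry. Given a graph, extend each of its edges by $r-2$ new elements. If the graph is $3$-colourable then the result maps to any one tuple of $\G$. If the result maps to $\HH$ then the graph is $|H|$-colourable. So $\PCSP(\G,\HH)$ is NP-hard by~\cite{FMW26,OpenAI26}.
\end{remark}

\section{Hypergraph CSPs are linear equations}\label{sec:csp}

This section is devoted to Theorem~\ref{thm:csp} and Corollary~\ref{cor:finite}.

\thmcsp*

An operation $w$ of arity at least $3$ is a \emph{weak near-unanimity operation} (WNU) if
\[
w(y,x,\ldots,x)=w(x,y,x,\ldots,x)=\cdots=w(x,\ldots,x,y).
\]
It is \emph{special} if also $w(x,\ldots,x)=x$ and $w(x,\ldots,x,w(x,\ldots,x,y))=w(x,\ldots,x,y)$. If $\A$ has no WNU polymorphism then $\CSP(\A)$ is NP-complete. If it has one then its core has a special one~\cite{BJK05,MM08}. Both of our results follow from a structural statement.

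\begin{proposition}\label{prop:affine}
Every connected $r$-graph with a WNU polymorphism is homomorphically equivalent to an affine $r$-graph.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
For a disjoint union of affine $r$-graphs, we try each member of the union on each component of the instance, solving a system of linear equations every time.

For the other direction, it suffices to consider a core $\A$ with a special WNU polymorphism $w$. Every element of $\A$ lies in a tuple. Each component of $\A$ is closed under $w$: given $x_1,\ldots,x_n$ in one component, apply $w$ to walks of a common length from $x_1$ to each $x_i$, obtaining a walk from $x_1$ to $w(x_1,\ldots,x_n)$. Now apply Proposition~\ref{prop:affine} to each component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Suppose that $\A\to\E\to\B$ and $\CSP(\E)$ is in P. Then $\E$ has a WNU polymorphism. Let $\E'$ keep those tuples of $\E$ all of whose permutations are tuples of $\E$. Then $\E'$ is an $r$-graph with the same WNU polymorphism, and $\A\to\E'\to\B$. As in the previous proof, $\E'$ is homomorphically equivalent to a disjoint union of affine $r$-graphs. Being connected, $\A$ maps into one of them. The converse, and solvability by AIP, hold because $x_1-x_2+x_3-\cdots+x_{2n+1}$ is a polymorphism of $\Eq_r(\Gamma,g)$ for every $n$; see~\cite{BBKO21,NZ24}.
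\end{proof}

\begin{example}
Corollary~\ref{cor:finite} gives a short proof of Barto's theorem that $(\oit,\NAE)$ is not finitely tractable~\cite{Barto19}. Suppose that $\Eq_3(\Gamma,g)\to\NAE$. Write $\Gamma=\Gamma_3\times\Gamma'$, where $\Gamma_3$ is a $3$-group and $|\Gamma'|$ is coprime to $3$. The equation over $\Gamma'$ has a constant solution, so we may assume that $\Gamma=\Gamma_3$. Then $x\mapsto g-2x$ permutes a set of odd size, and so it has an odd cycle. But the tuples $(x,x,g-2x)$ force the two colours to alternate along this cycle.
\end{example}

\subsection{Tools from universal algebra}

Fix a special WNU $w$ on a finite set $A$. A \emph{term} is an operation composed from $w$ and projections. Every term $t$ satisfies $t(x,\ldots,x)=x$. A set or relation is \emph{invariant} if it is closed under $w$, and hence under all terms. We use three known results.

The first is the absorption theorem of Barto and Kozik~\cite{BK12}, in the refined form that follows from Zhuk's work~\cite{Zhuk20,Zhuk21}; see~\cite{BBBKZ24}. An invariant $B\subseteq A$ is \emph{$3$-absorbing} if there is a ternary term whose value lies in $B$ whenever at least two of its arguments do.

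\begin{theorem}\label{thm:absorption}
Let $E\subsetneq A^2$ be invariant. Suppose that $E$, seen as a bipartite graph between two copies of $A$, is connected. Then there is a $3$-absorbing set $B$ with $\emptyset\neq B\neq A$.
\end{theorem}

A relation has the \emph{parallelogram property} if, for every split of its coordinates into two parts, whenever it contains $(\bar a,\bar b)$, $(\bar a,\bar d)$ and $(\bar c,\bar b)$, it also contains $(\bar c,\bar d)$. This property is preserved by intersections and by adding dummy coordinates. A \emph{weakening} of a constraint is a constraint on a subset of its variables that is implied by it.

\begin{theorem}[Zhuk]\label{thm:zhuk}
Consider an unsatisfiable CSP instance over $A$. Suppose that each constraint is an invariant relation applied to distinct variables, and that all its unary and binary projections are full. Then there is an unsatisfiable set of invariant weakenings of the constraints, each of which has the parallelogram property.
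\end{theorem}

This is a special case of~\cite[Theorem~9.5]{Zhuk20}, with a strategy of length $s=0$; see also~\cite{Zhuk24}. In the terminology used there, one weakens the instance until every constraint is \emph{crucial}. The theorem says that crucial constraints of a \emph{cycle-consistent} and \emph{irreducible} instance have the parallelogram property. Both hypotheses hold here, because weakenings still have full unary and binary projections. Indeed, every closed path then connects each value to itself. Moreover, an instance made of projections of the constraints that is not fragmented is either linked, or has a single variable that can take every value.

The third result is the structure theorem for Abelian algebras~\cite{HM88,BKS15}.

\begin{theorem}\label{thm:abelian}
Suppose that $t(a,\bar c)=t(a,\bar d)$ implies $t(b,\bar c)=t(b,\bar d)$, for all terms $t$, elements $a,b$, and tuples $\bar c,\bar d$. Then $A$ carries an Abelian group structure for which $x-y+z$ is a term.
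\end{theorem}

\subsection{Proof of Proposition~\ref{prop:affine}}

We start with a consequence of symmetry alone. Call a map $\varphi$ from an $r$-graph to an Abelian group \emph{level} if $\sum_i\varphi(x_i)$ is the same for all tuples $(x_1,\ldots,x_r)$.

\begin{lemma}\label{lem:separate}
Let $\A_1$ and $\A_2$ be connected $r$-graphs and let $F$ be a level map on $\A_1\times\A_2$. Fix $x_0\in A_1$ and $y_0\in A_2$. Then
\[
F(x,y)=F(x,y_0)+F(x_0,y)-F(x_0,y_0),
\]
and the map $x\mapsto F(x,y_0)$ is level.
\end{lemma}
\begin{proof}
Take tuples $(x_1,\ldots,x_r)$ of $\A_1$ and $(y_1,\ldots,y_r)$ of $\A_2$. Exchanging $y_1$ and $y_2$ does not change the sum of $F$, so
\[
F(x_1,y_1)-F(x_1,y_2)=F(x_2,y_1)-F(x_2,y_2).
\]
As $\A_1$ is connected, $F(x,y_1)-F(x,y_2)$ does not depend on $x$ when $y_1$ and $y_2$ are adjacent. As $\A_2$ is connected, the same holds for all $y_1$ and $y_2$. This gives the formula. Summing it over the pairs $(x_i,y_i)$, with $(y_1,\ldots,y_r)$ fixed, gives the second claim.
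\end{proof}

We prove Proposition~\ref{prop:affine} by induction on the number of elements. Retracts of connected $r$-graphs are connected. So, from now on, $\A=(A;R)$ is a connected core with a special WNU polymorphism $w$, and the proposition holds for smaller $r$-graphs.

\begin{lemma}\label{lem:full}
Any two elements of $\A$, equal or not, are adjacent.
\end{lemma}
\begin{proof}
Suppose not. We will map $\A$ to a proper substructure, contradicting that $\A$ is a core.

\emph{Finding the substructure.} The adjacency relation is invariant, and it has walks of all large lengths between any two elements. By Theorem~\ref{thm:absorption} there is a set $\emptyset\neq B\neq A$ that is $3$-absorbing, say with respect to the term $t$. The set $N(B)$ of neighbours of elements of $B$ is again $3$-absorbing with respect to $t$, and $N^j(B)=A$ for all large $j$. Replacing $B$ by the last proper set in this sequence, we may assume that $N(B)=A$. Then some tuple of $R$ has two entries in $B$.

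Suppose that some tuple has $m$ entries in $B$, where $2\leq m<r$. By symmetry, for each $i\in[3]$ there is a tuple whose entries in the positions $[m+1]\setminus\{i\}$ lie in $B$. Applying $t$ to these three tuples gives a tuple with $m+1$ entries in $B$. Hence $S=R\cap B^r$ is nonempty. Let $C\subseteq B$ be the set of entries of tuples of $S$, and let $\CC=(C;S)$. Both $S$ and $C$ are invariant. Moreover,
\begin{equation}\label{eq:absorb}
t(R,S,S)\cup t(S,R,S)\cup t(S,S,R)\subseteq S.
\end{equation}

The $r$-graph $\CC$ is connected, by a standard absorption argument~\cite{BK12}. Take $c,c'\in C$ and a walk of even length from $c$ to $c'$ in $\A$. Put this walk in the first argument of $t$, and let the other two arguments move back and forth between $c$ and a neighbour of $c$ in $\CC$. By~\eqref{eq:absorb} we obtain a walk in $\CC$ from $c=t(c,c,c)$ to $t(c',c,c)$. In the same way we continue to $t(c',c',c)$, and then to $t(c',c',c')=c'$.

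\emph{Mapping $\A$ to it.} By induction there are homomorphisms $\psi\colon\CC\to\Eq_r(\Gamma,g)$ and $\Eq_r(\Gamma,g)\to\CC$, for some $\Gamma$ and $g$. We extend $\psi$ to $\A$. By~\eqref{eq:absorb}, the map $F=\psi\circ t$ is defined and level on each of $\A\times\CC\times\CC$, $\CC\times\A\times\CC$, and $\CC\times\CC\times\A$. Fix $c\in C$ and define, for $x\in A$,
\[
\varphi(x)=F(x,c,c)+F(c,x,c)+F(c,c,x)-2F(c,c,c).
\]
Each summand is level on $\A$ by Lemma~\ref{lem:separate}, so $\varphi$ is level. For $x\in C$, two applications of the formula in Lemma~\ref{lem:separate} give $\varphi(x)=F(x,x,x)=\psi(x)$. Thus $\varphi$ sums to $g$ on the tuples of $S$, and therefore on all tuples of $R$. We conclude that $\A\to\Eq_r(\Gamma,g)\to\CC$.
\end{proof}

\begin{lemma}\label{lem:functional}
The $r$-graph $\A$ is functional.
\end{lemma}
\begin{proof}
Let $\widetilde R$ be the set of tuples in $A^r$ that satisfy every invariant weakening of $R(x_1,\ldots,x_r)$ that has the parallelogram property. Then $\widetilde R$ contains $R$ and has the parallelogram property. Let $\X$ have domain $A\times[r|A|]$. Its tuples are those with distinct entries whose first coordinates form a tuple of $\widetilde R$.

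We claim that $\X\to\A$. Otherwise, by Lemma~\ref{lem:full}, Theorem~\ref{thm:zhuk} applies to $\X$ as an instance of $\CSP(\A)$. But the assignment $(a,j)\mapsto a$ satisfies all the weakenings that it provides, by the definition of $\widetilde R$. This is a contradiction.

Take a homomorphism $\X\to\A$. For each $a\in A$, some value $f(a)$ is taken on at least $r$ of the elements $(a,j)$. Then $f$ maps $\widetilde R$ into $R$. In particular, $f$ is an endomorphism of the core $\A$, so it is injective. Hence $|\widetilde R|\leq|R|$, and $R=\widetilde R$ has the parallelogram property.

Now suppose that $(a,\bar z),(b,\bar z)\in R$. By the parallelogram property and symmetry, replacing an occurrence of $a$ by $b$ in any tuple of $R$ gives a tuple of $R$. So the map that sends $a$ to $b$ and fixes all other elements is an endomorphism. As $\A$ is a core, $a=b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
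Take a term $t$, elements $a,b$, and tuples $\bar c,\bar d$. By Lemma~\ref{lem:full} there are tuples of $R$ that begin with $(a,b)$ and with each $(c_j,d_j)$. Apply $t$ to them, and then do so again with $a$ and $b$ exchanged. We obtain
\[
(t(a,\bar c),\ t(b,\bar d),\ \bar z)\in R\qquad\text{and}\qquad(t(b,\bar c),\ t(a,\bar d),\ \bar z)\in R
\]
with the same $\bar z$. If $t(a,\bar c)=t(a,\bar d)$ then symmetry and Lemma~\ref{lem:functional} give $t(b,\bar d)=t(b,\bar c)$.

By Theorem~\ref{thm:abelian}, $A$ is an Abelian group and $R$ is closed under $x-y+z$. So $R$ is a coset of a subgroup $U$ of $A^r$. Subtracting $(b,a,\bar z)$ from $(a,b,\bar z)$, and using Lemma~\ref{lem:full} again, we see that $U$ contains $(u,-u,0,\ldots,0)$ for every $u\in A$. By symmetry, $U$ contains all tuples with sum zero. If $U$ contained any other tuple, it would contain $(u,0,\ldots,0)$ for some $u\neq0$, contradicting Lemma~\ref{lem:functional}. Hence $\A=\Eq_r(A,g)$ for some $g$.
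\end{proof}

\section{Conclusion}

A single symmetric relation of arity at least $3$ gives only linear equations among the tractable CSPs, and yet it gives every PCSP. We have not decided whether PCSPs have a dichotomy. Theorem~\ref{thm:universal} shows that any classification of hypergraph templates that is easier than this question must restrict the template further. We mention three possible restrictions.

Our weak side $\HH$ has a lot of structure. At the other extreme is the $r$-graph $\NAE_c$ of all nonconstant tuples over $[c]$, for which the task is ordinary hypergraph colouring. The following question, which was studied for certain linear equations in~\cite{NVZ26}, is not affected by our construction.

\begin{problem}
For which connected $r$-graphs $\G$ is $\PCSP(\G,\NAE_c)$ tractable for some $c$?
\end{problem}

Our strong side $\G$ relies on different elements being detected by different primes. This cannot happen if its automorphism group is transitive.

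\begin{problem}
Is there a dichotomy for $\PCSP(\G,\HH)$ when $\G$ is a vertex-transitive $r$-graph?
\end{problem}

Finally, $\G$ grows with $\A$, so our results say nothing about a fixed strong side such as $\oit$, or about small domains in general.

\begin{problem}
Is there a constant $d$ such that every PCSP is polynomial-time equivalent to one whose strong side has at most $d$ elements? Can we take $d=2$?
\end{problem}

\end{document}
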